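\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\LARGE Regge geometries with exactly quantized areas}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\vskip.3cm
\noindent
Every Riemannian metric on a closed oriented three manifold is shown to be uniformly approximated by Regge manifolds in which the area of every face is exactly an eigenvalue of the area operator. The tetrahedra are Euclidean, of controlled shape, and fit together exactly. The result holds for any area spectrum with gaps at most $a$, and the error in the metric is $O(a^{1/60})$. The overdetermined Diophantine conditions on the areas are solved by using only isosceles triangles with one common leg length. Triangulations of this kind are fitted to an arbitrary metric by corrugating a paving of the manifold by cubes.

This proves a correspondence, proposed by Smolin in 1993, between three geometries and diffeomorphism invariant area eigenstates of gravity coupled to antisymmetric tensor fields. It also shows that twisted geometries which have both half integer spins and exact shape matching approximate all such metrics.
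\vfill\eject

\section{Introduction}

A quantum theory in which areas are discrete has to explain how smooth geometry fits inside its spectrum. In loop quantum gravity this question has a sharp form. Matter fields can mark the faces of a triangulation, and the areas of those faces are then diffeomorphism invariant observables. One would like to read their eigenvalues as the areas of a piecewise flat, or Regge, manifold. Two things stand in the way. First, a triangulation has more faces than edges, so that the areas of a Regge manifold obey constraints. Second, once the areas are confined to a discrete set these constraints become Diophantine, and need not have any useful solutions.

The work that bears on this question falls under five heads.

a) Smolin \cite{smolin} and Rovelli \cite{rovelli} constructed diffeomorphism invariant area operators for surfaces defined by matter, and found discrete spectra. The spin network form of the spectrum was obtained in \cite{RS,AL}, and the space of diffeomorphism invariant states was constructed rigorously in \cite{ALMMT}.

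b) Weave states \cite{weave} reproduce approximately the areas which a given metric assigns to large surfaces. They do not require the eigenvalues to be the areas of any Regge manifold.

c) Smolin \cite{smolin} proposed to attach a Regge manifold to an area eigenstate by solving for the edge lengths. He asserted, without proof, that weakly curved three geometries are approximated by Regge manifolds whose areas are integer multiples of half the Planck area. His inversion assumes equal numbers of edges and faces, and may produce tetrahedra of indefinite signature.

d) Later work has relaxed the gluing. The labels of a coherent spin network describe a twisted geometry, in which adjacent faces agree in area but generally not in shape. Regge geometries form the subset on which the shapes match \cite{DS,DR,FS,BDS}. In the four dimensional version of the problem, Asante, Dittrich and Haggard \cite{ADH} found exact matching with a discrete spectrum only for a very small set of labels with accidental symmetries. They therefore imposed the matching weakly.

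e) If the areas are unrestricted, smooth metrics are approximated arbitrarily well by Regge metrics \cite{CMS,DVW}. At the other extreme one can use only regular tetrahedra, so that all areas are equal, with bounded distortion \cite{bowditch}. That distortion cannot be made small, as no multiple of the regular dihedral angle is $2\pi$.

To my knowledge, then, it has remained open whether exact quantization, exact gluing and arbitrarily accurate approximation can be had together. I show here that they can. Say that a set $\mathcal A$ of positive numbers has \emph{gaps at most $a$} if it meets every closed interval of length $a$ in $[0,\infty)$.

\begin{quote}
{\bf Theorem.} Let $q$ be a smooth Riemannian metric on a closed oriented three manifold $\Sigma$. There are constants $C,a_*>0$, depending only on $(\Sigma,q)$, with the following property. If $\mathcal A$ has gaps at most $a\le a_*$, then $\Sigma$ has a simplicial triangulation and a positive definite Regge metric $q_R$ on it such that

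(i) the area of every face belongs to $\mathcal A$;

(ii) $(1-Ca^{1/60})\,q\le q_R\le(1+Ca^{1/60})\,q$ on every tetrahedron;

(iii) all edge lengths are within a factor $C$ of $a^{29/60}$, and all dihedral angles lie between $1/C$ and $\pi-1/C$.
\end{quote}

A unit of length has been fixed here. Equivalently, one may hold the Planck length $l_P$ fixed and enlarge the geometry to a size $L$. Lengths, areas and volumes are then reproduced with relative error $O((l_P/L)^{1/30})$.

The idea is to make most of the constraints coincide. If all faces are isosceles with the same legs, the area of each depends only on its base, and the bases can be tuned one at a time. This is a symmetry of the kind noted in \cite{ADH}. Its planar relative is the isoradial graph \cite{duffin,kenyon}. What has to be shown is that so strong a symmetry is compatible with an arbitrary metric and topology. For this I use a paving by cubes due to Cooper and Thurston \cite{CT}, and the method of corrugations of Nash, Kuiper and Gromov \cite{nash,kuiper,gromov}, with estimates of the type used in \cite{CDS}.

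The next section recalls the area operators and explains why the original inversion fails. Section 3 introduces the triangulations and reduces the problem to finding a suitable coordinate net. This net is built near the singular lines of the paving in section 4, and completed in section 5. In section 6 I finish the proof and write down the quantum states. Some implications and limitations are collected in the conclusion.

\section{Area eigenstates and Regge manifolds}

I take over the framework of \cite{smolin}. Gravity is coupled to a number of antisymmetric tensor gauge fields, and the $I$'th field is excited on a surface $\mathcal S_I$, which may have a boundary. Diffeomorphism invariant states are labelled by classes $\{\Gamma,\mathcal S_I\}$, where $\Gamma$ is the gravitational excitation.

Suppose that $\Gamma$ meets $\mathcal S_I$ only in transverse crossings, away from the nodes of $\Gamma$ and the boundary of $\mathcal S_I$. The class then labels an eigenstate of the area $\hat A_I$ of that surface. The eigenvalue is
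\begin{equation}
A_I=\tfrac12\,l_P^2\,n_I
\qquad\hbox{or}\qquad
A_I=8\pi\gamma\, l_P^2\sum_{p}\sqrt{j_p(j_p+1)} .
\label{spectra}
\end{equation}
The first form is that of \cite{smolin}, for nonintersecting loops which cross the surface $n_I$ times. The second is that of \cite{RS,AL}, for a spin network whose links cross it with spins $j_p$. Here $\gamma$ is the Immirzi parameter. The first spectrum has gaps at most $l_P^2/2$. The second has gaps at most $8\pi\gamma l_P^2$, even if only one crossing is allowed. Nothing else about the operators will be needed.

Now let the $\mathcal S_I$ be the faces of a triangulation of a connected $\Sigma$, with $N_0$ vertices, $N_1$ edges, $N_2$ faces and $N_3$ tetrahedra. The Euler characteristic vanishes and $N_2=2N_3$, so
\begin{equation}
N_2-N_1=N_3-N_0 .
\end{equation}
Each tetrahedron has four vertices, and each vertex lies in at least four tetrahedra. Hence $N_3\ge N_0$. Equality requires every vertex link to be the boundary of a tetrahedron, which makes the complex the boundary of a four simplex.

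Thus the condition $N_2=N_1$ assumed in \cite{smolin} is met by just one simplicial triangulation, the five tetrahedron sphere. In every other case there are more areas than lengths. We cannot simply round the areas of a Regge manifold to nearby eigenvalues, since the rounded values will in general belong to no set of edge lengths.

\section{Triangulations by isosceles triangles}

Cooper and Thurston \cite{CT} proved that every closed orientable three manifold is homeomorphic to a complex $Q$ of cubes with the following properties. Each edge lies in three, four or five cubes. The edges of order three and five form a set $Z$ of disjoint circles, along each of which the order $k$ is constant. The link of each vertex is the suspension of a triangle, a square or a pentagon.

Give each cube the unit Euclidean metric. Away from $Z$ there are then flat \emph{lattice charts} $(x_1,x_2,x_3)$, related by symmetries of the cubic lattice. Near a circle of $Z$, $Q$ is locally $K_k\times\mathbb R$, where $K_k$ is the cone made of $k$ quadrants. This product closes up along the circle by a rotation of $K_k$. In a lattice chart the body diagonals are
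\begin{equation}
d_1=(1,1,1),\quad d_2=(-1,-1,1),\quad d_3=(1,-1,-1),\quad d_4=(-1,1,-1).
\end{equation}
Their sum is zero. Up to order and sign they do not depend on the chart.

Cut each cube into $N^3$ small cubes, with $N\ge3$. For each small square and each side $e$ of it, let $e'$ join the centres of the two small cubes that share the square, and form the tetrahedron spanned by $e$ and $e'$. These tetrahedra make up a simplicial triangulation $\mathcal T_N$ of $Q$. In a lattice chart they are the cells cut out by the planes $x_i\pm x_j\in\mathbb Z/N$, which is Sommerville's tiling of space \cite{sommerville}. Call $e$ and $e'$ \emph{axial} edges. The other four edges of the tetrahedron are \emph{diagonal}, and are the vectors $\pm d_i/2N$.

Every face of $\mathcal T_N$ has one axial edge and two diagonal edges. Suppose that we give all diagonal edges a common length $R$, and give the axial edge $e$ the length $2R\sin(\theta_e/2)$. Then every face containing $e$ has area
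\begin{equation}
A_e=\tfrac12R^2\sin\theta_e .
\label{iso}
\end{equation}
There is now one equation for each unknown $\theta_e$, and the equations are uncoupled. It remains to lay $Q$ on $\Sigma$ in such a way that the diagonal edges really do have nearly equal lengths.

Let $\epsilon$ be a small parameter. From now on, constants $C$ and $c$, and those implied by $O(\cdot)$, are independent of $\epsilon$. A tensor is said to have \emph{scale} $r$ if, for each $n\ge0$, its $n$'th derivatives in lattice charts are $O(r^{-n})$. Across a crease, derivatives are taken from each side separately. The next two sections construct a constant $M$ and, for every small $\epsilon$, a homeomorphism $u:Q\to\Sigma$. It is smooth on each closed tetrahedron of every $\mathcal T_N$, and the metric $g=u^*q$ satisfies
\begin{equation}
C^{-1}\le g\le C,\qquad g\hbox{ has scale }\epsilon^{28},\qquad
|d_i|_g^2=M+O(\epsilon)\quad(i=1,\dots,4).
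\label{net}
\end{equation}
The first condition compares $g$ with the flat metric of the cubes. The last asks for a Chebyshev net with four families of threads. It puts four conditions on three functions, which is why $u$ is allowed to oscillate as $\epsilon\to0$.

\section{The net near the singular circles}

Corrugations can lengthen the diagonals wherever the metric is smooth. We therefore need a starting map which already solves the problem near $Z$, and which is smooth and too short elsewhere. I construct it first on the cone $K_k$, for $k=3,5$.

Cut $K_k$ into $k$ sectors along the rays that bisect its quadrants. In each sector use coordinates $y_1,y_2\ge0$ along the two bounding rays, and put $|y|^2=y_1^2+y_2^2$. Write $\partial_1,\partial_2$ for the $y$ derivatives, and let $x_3$ run along the circle. We normalize $y$ so that the four diagonals are, up to sign,
\begin{equation}
\partial_1\pm\partial_{x_3},\qquad \partial_2\pm\partial_{x_3}.
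\label{diag}
\end{equation}
With $\omega=e^{2\pi i/k}$, define $\Lambda:K_k\to\mathbb C$ on the $n$'th sector by $\Lambda=y_1\omega^n+y_2\omega^{n+1}$. This is a homeomorphism, with
\[
|\partial_1\Lambda|=|\partial_2\Lambda|=1,\qquad |y|/\sqrt2\le|\Lambda|\le\sqrt2\,|y| .
\]
It is creased along the rays. We must remove the creases far from the apex, while keeping the lengths of $\partial_1$ and $\partial_2$ under control.

On the two sectors adjoining the ray $n=0$, let $y_1$ run along that ray and let $y_2$ take both signs. Then
\begin{equation}
\Lambda=y_1+\int_0^{y_2}ie^{i\beta\,{\rm sgn}\,s}\,ds,
\qquad \beta=\frac{2\pi}{k}-\frac\pi2,\qquad|\beta|\le\frac\pi6 .
\end{equation}
Fix three smooth functions:
\begin{itemize}
\item $S$ is odd and monotone, and equals ${\rm sgn}$ outside $[-1,1]$;
\item $\chi$ increases from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$;
\item $\xi$ equals $1$ on $[-\frac14,\frac14]$ and has support in $(-\frac12,\frac12)$.
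\end{itemize}
For constants $\delta\le\frac14$ and $b\ge3$, to be chosen below, and $\epsilon\le\delta$, put
\begin{align}
\eta(y_1)&=\epsilon+\chi(y_1/b)\,(\delta y_1-\epsilon),\nonumber\\
\zeta(y_1,s)&=(1-\chi(y_1))\,{\rm sgn}\,s+\chi(y_1)\,S(s/\eta(y_1)),\nonumber\\
w&=\Lambda+\xi(y_2/y_1)\int_0^{y_2}i\left(e^{i\beta\zeta(y_1,s)}-e^{i\beta\,{\rm sgn}\,s}\right)ds .
\label{w}
\end{align}
The effect is to turn $\partial_2\Lambda$ along the unit circle, across a layer of half width $\eta$. Make the rotated correction at each of the other rays. The corrections have disjoint supports and vanish for $y_1\le1$. The map $w$ is smooth except on the segments $y_2=0$, $y_1\le2$, which I call the \emph{fins}.

For $y_1\ge1$ we have $\epsilon\le\eta\le\delta y_1$, so the layer lies inside the region where $\xi=1$. The integral in (\ref{w}) is $O(\eta)$, and its $y_1$ derivative is $O(\eta|\chi'|+|\eta'|)$. It follows that
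\begin{equation}
|\partial_1w-1|+|\partial_2w-ie^{i\beta\zeta}|\le C\left(\eta/y_1+|\eta'|\right).
\label{dw}
\end{equation}
The right side is at most $C\delta$, with $C$ independent of $b$. For $|y|\le b$ it is $O(\epsilon)$. Each further derivative costs at most a factor $C/\eta$, so $Dw$ has scale $\epsilon$.

The matrix with columns $1$ and $ie^{i\beta\zeta}$ has determinant at least $\cos(\pi/6)$. Fix $\delta$ small enough that $Dw$ is uniformly invertible, that $|\partial_1w|,|\partial_2w|\le2$, and that $|w|\ge|y|/2$. Along a fin, all convex combinations of the two one sided derivatives are also invertible, by (\ref{dw}). Near the apex $w=\Lambda$. Thus $w$ is a proper local homeomorphism of $K_k$ to the plane, and hence a homeomorphism.

For $|y|\ge3b$, $w$ agrees with the map $w_0$ obtained by putting $\chi=1$ and $\eta=\delta y_1$ in the definitions of $\zeta$ and $w$. This map is homogeneous of degree one, and is a diffeomorphism away from the apex. It depends on neither $b$ nor $\epsilon$.

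We can now return to $\Sigma$. The lattice charts, together with the charts $(z,x_3)=(w_0(y),x_3)$ near $Z$, make $Q$ a smooth manifold. Homeomorphic smooth three manifolds are diffeomorphic \cite{moise,munkres}, so there is a diffeomorphism $\Phi:Q\to\Sigma$. We may arrange that $\Phi$ runs along each circle of $Z$ at a constant speed $v$. Its transverse derivative can be deformed, by projection and polar decomposition, to an isometry onto the normal plane. By the tubular neighbourhood and isotopy extension theorems \cite{hirsch}, this deformation is realized by an isotopy. So we may assume that, near each circle,
\begin{equation}
\Phi^*q=|dz|^2+v^2dx_3^2+O(|z|).
\label{tube}
\end{equation}
Since $Dw_0$ and its inverse are bounded, $\Phi^*q$ is bounded above and below in lattice charts. Let $M_0$ be an upper bound for the $|d_i|^2_{\Phi^*q}$, and set
\begin{equation}
M=2M_0+\max v^2+4,\qquad \mu=\sqrt{M-v^2}\ \ge 2,
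\end{equation}
with one value of $\mu$ for each circle.

Choose a radial diffeomorphism $h$ of $\mathbb C$ with $\|Dh\|\le\mu$, such that $h(z)=\mu z$ for $|z|\le5$ and $h(z)=z$ for large $|z|$. Any radial profile with these end values and with slope in $(0,\mu]$ will do. Finally, take $b$ so large that $h(z)=z$ for $|z|\ge b/2$. The map $W=h\circ w$ then equals $w_0$ for $|y|\ge3b$, and for $l=1,2$ it satisfies
\begin{equation}
|\partial_lW|\le\mu+O(\epsilon)\ \hbox{ everywhere},\qquad
|\partial_lW|=\mu+O(\epsilon)\ \hbox{ for }|y|\le3 .
\label{W}
\end{equation}
For $|y|\le b$ these follow from (\ref{dw}) and the choice of $h$. For $|y|\ge b$ we have $W=w$ and $|\partial_lw|\le2\le\mu$.

Define $u_0:Q\to\Sigma$ by replacing $z=w_0(y)$ in $\Phi$ with
\begin{equation}
z=\epsilon\,W(y/\epsilon).
\end{equation}
This changes $\Phi$ only in the tubes $|y|\le3b\epsilon$. It is consistent around each circle, because all the maps used commute with rotations. The metric $g_0=u_0^*q$ is bounded above and below and has scale $\epsilon^2$. It is smooth off the fins, which now fill $y_2=0$, $y_1\le2\epsilon$. They lie in the planes $x_1=\pm x_2$ through the singular edges, and so do not meet the interior of any tetrahedron of $\mathcal T_N$.

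Consider the deficits
\begin{equation}
D_i=M-|d_i|^2_{g_0},
\end{equation}
and let $\mathcal C\subset\mathbb R^4$ be the cone of vectors of the form $D_i=\sum_{j\ne i}p_{ij}$ with $p_{ij}=p_{ji}\ge0$. Outside the tubes $M/2\le D_i\le M$. The choice
\begin{equation}
p_{ij}=\tfrac12(D_i+D_j)-\tfrac16\sum_lD_l
\end{equation}
is then nonnegative, and shows that $D\in\mathcal C$. Inside the tubes, (\ref{diag}) and (\ref{tube}) give, with a suitable ordering of the diagonals,
\begin{equation}
D=(D',D',D'',D'')+O(\epsilon),\qquad
D'=\mu^2-|\partial_1W|^2,\quad D''=\mu^2-|\partial_2W|^2 .
\end{equation}
By (\ref{W}), $D'$ and $D''$ are nonnegative up to $O(\epsilon)$, and we may take $p_{12}$ and $p_{34}$ to be their positive parts.

We conclude that $D$ is everywhere within $O(\epsilon)$ of $\mathcal C$, and that $D=O(\epsilon)$ in the \emph{cores} $|y|\le3\epsilon$, which contain the fins.

\section{Adding corrugations}

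The cone $\mathcal C$ matters because one corrugation can add the same amount to the squared lengths of any two diagonals, without disturbing the other two. Let us do this for $d_1$ and $d_2$, starting with a constant metric $g$ and a number $s$.

Let $\nu$ be the linear form with $\nu(d_1)=1$ and $\nu(d_3)=\nu(d_4)=0$. Then $\nu(d_2)=-1$. Let $\Pi$ be the plane $g$-orthogonal to $d_1+d_2$, and let $m$ and $\tau$ be the orthogonal projections of $d_1$ and $d_3$ on $\Pi$. The projection of $d_2$ is $-m$. As $\nu(d_1+d_2)=0$, we have $\nu(m)=1$ and $\nu(\tau)=0$. Also $\tau\ne0$, so $m$ and $\tau$ are independent.

The curve $X(t)=t\,m+B\sin t\;\tau$ in $\Pi$ has mean speed
\begin{equation}
\rho(B)=\frac1{2\pi}\int_0^{2\pi}|m+B\cos t\;\tau|_g\,dt .
\end{equation}
This function is smooth, even and unbounded, with $\rho(0)=|m|_g$. Since $m$ and $\tau$ are independent, $\rho''>0$. Hence ${\rm sgn}(B)(\rho^2-|m|_g^2)^{1/2}$ is a smooth diffeomorphism of the line, depending smoothly on $g$. Its inverse is a smooth function $B(g,s)$, with $B(g,0)=0$, for which
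\begin{equation}
\rho^2=|m|_g^2+s^2 .
\end{equation}
Reparametrize the curve by $\alpha=\rho^{-1}\int_0^t|\dot X|_g\,dt$, and define
\begin{equation}
Y(g,s,\alpha)=X(t(\alpha))-\alpha\,m .
\end{equation}
Then $Y$ is smooth, has period $2\pi$ in $\alpha$, takes values in $\Pi$, and vanishes when $s=0$. Its $\alpha$ derivative $Y'$ satisfies $|m+Y'|_g=\rho$.

The linear map $E=1+Y'\otimes\nu$ fixes $d_3$ and $d_4$. It sends $d_1$ to $d_1+Y'$ and $d_2$ to $d_2-Y'$. Since $Y'\in\Pi$,
\begin{equation}
|Ed_1|_g^2-|d_1|_g^2=|Ed_2|_g^2-|d_2|_g^2=|m+Y'|_g^2-|m|_g^2=s^2 .
\label{gain}
\end{equation}
Moreover, however large $s$ may be,
\begin{equation}
\det E=\nu(m+Y')=dt/d\alpha>0 .
\label{det}
\end{equation}

Now let $g$ and $s$ vary in a lattice chart, both with scale $r\le\epsilon^4$, and with $g$ bounded above and below. Assume that the support of $s$ is at distance at least $c\epsilon$ from the fins and from the boundary of the chart. Put
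\begin{equation}
\varphi(x)=x+\epsilon r\;Y\!\left(g(x),\,s(x),\,\frac{\nu(x)}{\epsilon r}\right).
\end{equation}
Derivatives which fall on $g$ or $s$ contribute $O(\epsilon)$, so $D\varphi=E+O(\epsilon)$. By (\ref{det}) and compactness, $D\varphi$ is uniformly invertible for small $\epsilon$. A local diffeomorphism of $\mathbb R^3$ which is the identity outside a compact set is a diffeomorphism. Thus $\varphi$ extends by the identity to all of $Q$.

Points move by $O(\epsilon r)$, so $g(\varphi(x))=g(x)+O(\epsilon)$. It follows that $\varphi^*g$ is bounded above and below, with bounds independent of $\epsilon$, and has scale $\epsilon r$. By (\ref{gain}),
\begin{equation}
|d_i|^2_{\varphi^*g}=|d_i|^2_g+O(\epsilon)+
\begin{cases}s^2,&i=1,2,\\ 0,&i=3,4.\end{cases}
\label{step}
\end{equation}
The same construction applies to any other pair of diagonals.

It remains to share out the deficits. For each cell $\sigma$ of $Q$ not contained in $Z$, let $U_\sigma$ be the open star of its centre in the barycentric subdivision. These sets are lattice charts and cover the complement of $Z$. Those belonging to cells of the same dimension are disjoint. At a point a distance $r$ from $Z$, the barycentric coordinates of these centres sum to at least $cr$. Hence some $U_\sigma$ contains a ball of radius comparable to $r$ about the point. We can therefore choose smooth functions $\psi_\sigma$ of scale $\epsilon$, with
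\begin{equation}
\sum_\sigma\psi_\sigma^2\le1,\qquad \sum_\sigma\psi_\sigma^2=1\ \hbox{ outside the cores},
\end{equation}
and with the support of $\psi_\sigma$ inside $U_\sigma$, at distance at least $c\epsilon$ from its boundary and from the fins.

Divide $\mathcal C$ into simplicial cones spanned by its six generators. On $\mathcal C$ this gives a continuous piecewise linear choice of the coefficients $p_{ij}(D)\ge0$. Extend it to $\mathbb R^4$ by projecting to the nearest point of $\mathcal C$. In each $U_\sigma$ we obtain bounded functions $p_{ij}(D(x))$, whose Lipschitz constants off the fins are $O(\epsilon^{-2})$. Their square roots thus vary by $O(\epsilon)$ over a distance $\epsilon^4$.

Let $s^\sigma_{ij}$ be $\psi_\sigma$ times the mollification of $\sqrt{p_{ij}}$ over that distance. These functions have scale $\epsilon^4$. By the conclusion of section 4 they satisfy, for each diagonal and at every point,
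\begin{equation}
\sum_\sigma\sum_{j\ne i}(s^\sigma_{ij})^2=D_i+O(\epsilon).
\label{sum}
\end{equation}
Here the given diagonal carries whichever index $i$ it has in the chart $U_\sigma$.

Starting from $g_0$, apply the corrugation in turn for each of the six pairs and each of the four dimensions of $\sigma$. Disjoint charts are treated simultaneously, so there are $24$ rounds. Each round acts on the metric left by the one before, and reduces the scale by a factor $\epsilon$, starting from $\epsilon^4$. The number of rounds is fixed, so all bounds remain independent of $\epsilon$. No round moves a neighbourhood of the fins.

Adding up (\ref{step}) and using (\ref{sum}), we find that $u=u_0\circ\varphi_1\circ\cdots\circ\varphi_{24}$ has all the properties (\ref{net}).

\section{Exact Regge states}

We may now quantize the areas. Given $\mathcal A$ with gaps at most $a$, take
\begin{equation}
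\epsilon=a^{1/60},\qquad N=\lceil\epsilon^{-29}\rceil,\qquad R=\frac{\sqrt M}{2N},
\end{equation}
and carry $\mathcal T_N$ to $\Sigma$ by $u$. By (\ref{net}), $g$ varies by $O(\epsilon)$ on each tetrahedron.

A constant metric on a tetrahedron depends linearly on its six squared edge lengths. After rescaling by $N$, our tetrahedra are all congruent in lattice charts, and the values of $g$ lie in a fixed compact set of positive forms. So any edge lengths within factors $1+O(\epsilon)$ of the $g$-lengths define a Euclidean metric on each tetrahedron, and this metric is within a factor $1+O(\epsilon)$ of $g$.

The diagonal edges have $g$-length $R(1+O(\epsilon))$. Give them all the length $R$. Write the $g$-length of an axial edge $e$ as $2R\sin(\theta_e/2)$. The faces are uniformly nondegenerate, so $c\le\theta_e\le\pi-c$. The area (\ref{iso}) is then at least $c\epsilon^{58}$, which exceeds $a=\epsilon^{60}$. Choose
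\begin{equation}
A'_e\in\mathcal A,\qquad A_e-a\le A'_e\le A_e ,
\end{equation}
and solve $\frac12R^2\sin\theta'_e=A'_e$, with $\theta'_e$ on the same side of $\pi/2$ as $\theta_e$. The sine changes by at most $2a/R^2=O(\epsilon^2)$. The inverse sine is H\"older continuous with exponent one half, so $\theta_e'-\theta_e=O(\epsilon)$.

Give $e$ the length $2R\sin(\theta'_e/2)$. Each edge has received a single length, so the tetrahedra fit together exactly and define a Regge metric $q_R$. Every face containing $e$ has area $A_e'\in\mathcal A$, which is (i). All lengths are within factors $1+O(\epsilon)$ of the $g$-lengths, which gives (ii) and (iii). This completes the proof of the theorem.

To pass to the quantum theory, assign one tensor field to each face of the triangulation. For the first spectrum in (\ref{spectra}) we have $A'_e=n_el_P^2/2$, with $n_e$ an integer. Let $\Gamma$ consist, for each axial edge $e$, of $n_e$ small disjoint loops which encircle $e$. Such a loop crosses each face containing $e$ once, and meets no other face. Each face has only one axial edge, so it is crossed exactly $n_e$ times. Therefore
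\begin{equation}
\langle\{\Gamma,\mathcal S_I\}|\,\hat A_I={\rm Area}_{q_R}(\mathcal S_I)\,\langle\{\Gamma,\mathcal S_I\}|
\qquad\hbox{for every face }\mathcal S_I .
\label{eigen}
\end{equation}
This is the correspondence proposed in \cite{smolin}, with nonintersecting loops and with all tetrahedra of positive signature.

For the second spectrum, let $\mathcal A$ consist of the single crossing eigenvalues, so that $A'_e=8\pi\gamma l_P^2\sqrt{j_e(j_e+1)}$. Let $\Gamma$ be the four valent graph dual to the triangulation, with spin $j_e$ on each link that crosses a face containing $e$. The node in the tetrahedron with axial edges $e,e'$ then carries the spins $(j_e,j_e,j_{e'},j_{e'})$. Place on it the coherent intertwiner \cite{LS} labelled by the four outward unit normals of that tetrahedron.

This intertwiner is not zero. Its overlap with the product of the singlets on the two pairs of equal spins is a product of powers of two spinor brackets, and these brackets are nonzero because the normals are distinct. Nor can the state vanish on averaging over diffeomorphisms, since a diffeomorphism which preserves the graph and each labelled face preserves every node and link.

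Thus (\ref{eigen}) holds again, now on the usual dual graph. The areas and normals at the nodes satisfy closure and shape matching exactly, and by Minkowski's theorem they determine $q_R$ \cite{BDS}. The spins are of order $R^2/a\sim\epsilon^{-2}$.

\section{Conclusions}

Several remarks may help to fix the scope of this result.

1) Discreteness of area, even together with exact gluing, excludes no spatial geometry from the classical limit. The conclusion does not depend on operator ordering or on the Immirzi parameter, because only the gaps of the spectrum were used. It holds equally for areas proportional to $j$ or to $j+\frac12$. Taking $\mathcal A$ to be the multiples of a small rational number gives a purely geometrical statement: every closed oriented Riemannian three manifold is a limit, in the Lipschitz sense, of Regge manifolds all of whose faces have rational area.

2) The solutions are not isolated. At fixed $R$ the $A'_e$ are independent quantum numbers, about six for each small cube. Any choice which keeps each $\theta'_e$ within a small fixed distance of $\theta_e$ gives another exact Regge geometry. Given $R$, an area fixes its edge length up to the ambiguity $\theta'_e\to\pi-\theta'_e$. Such ambiguities are familiar when areas are used as Regge variables \cite{BRW}. In the spin network states this one is resolved by the normals.

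3) There is no conflict with the scarcity of solutions found in \cite{ADH}. Here the triangulation is adapted to the metric, so that the coincidences which make solutions possible occur at every face. I have not shown that the same can be done in four dimensions.

4) The states are exact eigenstates of the areas. Their shapes are described by coherent state labels, and still fluctuate, as they must when the dihedral angle operators do not commute. As in \cite{smolin}, the invariance imposed is that under spatial diffeomorphisms. Whether discreteness survives the Hamiltonian constraint is a separate question \cite{DT}.

5) The approximation is uniform in the metric. Comparing the volumes of small balls centred on an edge shows that every deficit angle is $O(\epsilon)$. This is not enough to make the Regge action converge, and I make no claim that it does. The constants depend on $(\Sigma,q)$, and have not been bounded in terms of the curvature alone. The exponent $1/60$ reflects the number of corrugations used, and I do not expect it to be optimal.

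\end{document}
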